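# A Short Proof of the Two-Bit Limit for Lossless Extremization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Boyle, Ku, Weber, and Walsh determined the least sum rate at which $N$ users with independent, identically distributed metrics can let a controller identify a user with the largest metric. The saving over forwarding the metrics is less than $2$ bits, whatever the number of users. Their proof analyzes the characteristic graphs of a recursive tie-breaking rule and then invokes a coding theorem for graph entropy. This paper gives a short, direct proof of the exact rate. For achievability, two users round their observations to half-integers. For the converse, the uncertainty left by each message is split over pairs of source values, and each pair is handled by comparing two inputs. The only coding theorem used is Shannon's for a single source. The converse holds at every block length and allows tie-breaking to depend on the whole block. The same argument gives the rates for the $\max$ and $(\max,\arg\max)$ problems.

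## I. Introduction

Suppose that each of $N$ users observes a sequence of non-negative metrics, with all observations independent and drawn from one known distribution on a finite set. Each user sends one message to a chief estimating officer (CEO). At every position in the sequence, the CEO must output one of the following:

1. the largest metric (the $\max$ problem);
2. any one user holding the largest metric (the $\arg\max$ problem); or
3. both (the $(\max,\arg\max)$ problem).

**Example 1 (Subband allocation).** A base station assigns each subband to a user with the best channel on it. If the downlink uses a rateless code, the identity of such a user is all that the base station needs. This is an $\arg\max$ problem, and the sum rate is the feedback overhead [1].

The main theorem of Ren et al. [1, Theorems 2, 3, and 7] gives the minimum sum rate for the lossless $\arg\max$ problem and shows that it is within $2$ bits of the rate for recovering every metric. We give a simpler proof of that theorem. The lossy and interactive problems of [1] are not treated here.

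Section II compares the argument with earlier work, and Section III fixes the model. Section IV states the theorem and proves it in Sections IV-A and IV-B. Section IV-C derives the other two lossless rates, and Section IV-D recovers the graph coloring formulation used in [1].

## II. Related Work

### A. Related Work—Lossless Extremization

Characteristic graphs were introduced by Witsenhausen [2] and applied to function computation by Orlitsky and Roche [3] and by Doshi et al. [4]. The proof in [1], which is the only earlier proof known to us, follows this approach. It defines a tie-breaking rule recursively and finds the rule's characteristic graphs by a long case analysis. Three structural lemmas then reduce graph entropy to coloring entropy and show that no other rule does better. Finally, the rate region of [4] turns this into a lower bound on rate.

That last step concerns a decoder that reproduces one fixed function symbol by symbol. The problem itself lets the decoder break ties as it pleases. We bound such a decoder directly, without characteristic graphs, an optimization over rules, or a multiterminal coding theorem.

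Two ingredients come from [1]. Our encoders induce its staggered partitions, and the two pairs of inputs tested in our converse are those behind its Lemmas 2 and 3. No result of [1] is assumed.

### B. Related Work—Converse Techniques

Kuzuoka and Watanabe [5] and Watanabe [6] prove converses for prescribed functions by varying the inputs to find what the decoder must learn. Yuan et al. [7] prove a converse for approximate computation under a local decoding constraint, using reverse hypercontractivity and a rounding of marginal distributions.

Our tools are classical, and each is proved where it is used. The splitting of entropy over pairs is Körner's subadditivity of graph entropy [8] in the case of a complete graph split into its edges. A similar reduction to pairs is standard for error probabilities [9, Section V]. The square-root bound on binary equivocation is a weaker form of one due to Lin [10]. The comparison of two inputs through their overlap is Le Cam's two-point method [11]. Our contribution is to combine these so that they give the exact rate.

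## III. Model Specification

Write $[n]=\{1,\ldots,n\}$ and take logarithms to base $2$. There are $N\ge2$ users and $L\ge2$ possible metrics $0\le\alpha_1<\cdots<\alpha_L$. We represent the metric $\alpha_i$ by its *level* $i$. User $n$ observes $\boldsymbol X_n=(X_{n,s}:s\in[S])$, where the $X_{n,s}$ are independent copies of a level $X$ with $\mathbb P(X=i)=p_i>0$.

For $a,b>0$, define

$$
g(a,b)=a\log\Big(1+\frac ba\Big)+b\log\Big(1+\frac ab\Big)=(a+b)\,h_2\Big(\frac a{a+b}\Big),
$$

where $h_2$ is the binary entropy function. Set $g(a,b)=0$ if $ab=0$. Merging two outcomes of probabilities $a$ and $b$ lowers the entropy of a distribution by exactly $g(a,b)$.

### A. Distortion Measures

For an input $x\in[L]^N$, let $Z_M(x)=\max_n\alpha_{x_n}$. The distortions of [1], for a user $k\in[N]$ and an estimate $z\ge0$, are

$$
\begin{aligned}
d_A(x,k)&=Z_M(x)-\alpha_{x_k},\\
d_M(x,z)&=Z_M(x)-z\,\mathbf 1\{z\le Z_M(x)\},\\
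d_{M,A}(x,(z,k))&=Z_M(x)-z\,\mathbf 1\{z\le\alpha_{x_k}\}.
\end{aligned}
$$

All three lie in $[0,\alpha_L]$, and $d_{M,A}\ge\max\{d_A,d_M\}$.

Let $\gamma$ be the least positive difference between members of $\{0,\alpha_1,\ldots,\alpha_L\}$. Call an answer an *error* if its distortion is at least $\gamma$. Under $d_A$, this says exactly that the named user is not a maximizer.

### B. Achievable Rates

**Definition 1.** A code of block length $S$ consists of messages $M_n=\phi_n(\boldsymbol X_n)\in\{0,1\}^{SR_n}$ and a decoder that maps $(M_1,\ldots,M_N)$ to an answer for each $s\in[S]$. Its sum rate is $\sum_nR_n$. Its distortion $D$ is the expected distortion averaged over $s$. A rate $R$ is *achievable* if codes of sum rate at most $R$ attain arbitrarily small $D$.

The infima of the achievable rates for the three distortions are denoted $R_A^*$, $R_M^*$, and $R_{M,A}^*$.

## IV. Lossless Extremization

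**Theorem 1 (Ren et al. [1]).** *The minimum sum rate for the $\arg\max$ problem is*

$$
R_A^*=NH(X)-\Delta_A,\qquad\text{where}\quad \Delta_A=\sum_{i=1}^{L-1}g(p_i,p_{i+1}).\tag{1}
$$

*In particular, $\Delta_A<2$, and the saving per user tends to $0$ as $N\to\infty$.*

The last sentence follows from $g(a,b)\le a+b$, which gives $\Delta_A\le2-p_1-p_L$. Expanding $g$ puts (1) in the form stated in [1]:

$$
R_A^*=(N-2)H(X)-\sum_{i=1}^{L-1}(p_i+p_{i+1})\log(p_i+p_{i+1})-p_1\log p_1-p_L\log p_L .
$$

Besides elementary properties of entropy, we use only Shannon's source coding theorem [12, Chapter 3]: an i.i.d. source on a finite alphabet can be encoded at any fixed rate above its entropy with block error probability tending to $0$.

### A. Achievable Scheme for the $\arg\max$ Function

At each position, the users report

$$
Y_1=X_1+\tfrac12(-1)^{N+X_1},\qquad Y_2=X_2-\tfrac12(-1)^{N+X_2},\qquad Y_n=X_n\quad(n\ge3),\tag{2}
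$$

and the CEO names any user with the largest report. Thus user 1 rounds to the nearest point of $N+\frac12+2\mathbb Z$, and user 2 rounds to the nearest point of $N-\frac12+2\mathbb Z$. These two grids partition $\mathbb Z+\frac12$.

If $X_m>X_n$, then

$$
Y_m\ge X_m-\tfrac12\ge X_n+\tfrac12\ge Y_n .
$$

Equality throughout would require two users to report the same point of $\mathbb Z+\frac12$, which is impossible. Hence $Y_m>Y_n$, and the CEO always names a maximizer.

For each $i\in[L-1]$, exactly one user merges levels $i$ and $i+1$, namely the user whose grid contains $i+\frac12$. The pairs merged by one user are disjoint, and nothing else is merged. Therefore

$$
\sum_nH(Y_n)=NH(X)-\Delta_A.\tag{3}
$$

Apply the source coding theorem to each user's sequence of reports. Since the distortion is bounded, $R_A^*\le NH(X)-\Delta_A$.

### B. Converse for the $\arg\max$ Function

The first lemma charges the uncertainty left by a message to the pairs of levels that the message fails to separate.

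**Lemma 1.** *Let $M$ be a finite-valued random variable. Put $q(i)=\mathbb P(X=i\mid M)$ and $\tau(i,j)=\mathbb E\min\{q(i),q(j)\}$. Then*

$$
H(X\mid M)\le\sum_{i<j}\min\Big\{g(p_i,p_j),\ 3\sqrt{\tau(i,j)}\Big\}.
$$

*Proof.* Whenever $q(i)>0$,

$$
\frac1{q(i)}=1+\sum_{j\ne i}\frac{q(j)}{q(i)}\le\prod_{j\ne i}\Big(1+\frac{q(j)}{q(i)}\Big).
$$

Take logarithms, multiply by $q(i)$, sum over $i$, and average over $M$. This gives

$$
H(X\mid M)\le\sum_{i<j}\mathbb E\,g(q(i),q(j)).
$$

The $(i,j)$ term equals $(p_i+p_j)H(X\mid M,\,X\in\{i,j\})$. It is at most $g(p_i,p_j)$, because conditioning on $M$ cannot increase entropy.

For the other bound, $\ln(1+u^2)\le u$ for $u\ge0$, by comparing derivatives. Hence $\log(1+t)\le\frac32\sqrt t$, and so $g(a,b)\le3\sqrt{ab}\le3\sqrt{\min\{a,b\}}$ for $a,b\in[0,1]$. By Jensen's inequality, the $(i,j)$ term is at most $3\sqrt{\tau(i,j)}$. ∎

The second lemma is the converse at a single position. Put $\rho=\min_ip_i$ and $C=3N\binom L2\rho^{-N/2}$.

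**Lemma 2.** *Let $(X_n,M_n)$, $n\in[N]$, be independent pairs of finite-valued random variables, with each $X_n$ distributed as $X$. Suppose that a function of $(M_1,\ldots,M_N)$ names a maximizer of $(X_1,\ldots,X_N)$ with error probability $\epsilon$. Then*

$$
\sum_nH(X_n\mid M_n)\le\Delta_A+C\epsilon^{1/4}.
$$

*Proof.* Define $q_n$ and $\tau_n$ from $(X_n,M_n)$ as in Lemma 1, and note that $\tau_n(i,i)=p_i$. By independence, the conditional probability of an input $x$ given all the messages is $\prod_nq_n(x_n)$.

Say that inputs $x$ and $y$ *conflict* if every answer is an error for at least one of them. The messages fix the answer, so the conditional error probability is then at least the smaller of the conditional probabilities of $x$ and $y$. Averaging, and using independence again, we obtain

$$
\epsilon\ \ge\ \mathbb E\min\Big\{\prod_nq_n(x_n),\prod_nq_n(y_n)\Big\}\ \ge\ \mathbb E\prod_n\min\{q_n(x_n),q_n(y_n)\}\ =\ \prod_n\tau_n(x_n,y_n).\tag{4}
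$$

Put $\delta=\rho^{-N}\sqrt\epsilon$. We apply (4) twice.

(a) *Nonadjacent levels.* Let $j\ge i+2$. Give user $n$ level $i$ in $x$ and level $j$ in $y$, and give all other users level $i+1$ in both. User $n$ is not a maximizer of $x$ and is the only maximizer of $y$, so the inputs conflict. Thus

$$
\tau_n(i,j)\,p_{i+1}^{N-1}\le\epsilon,
$$

and $\tau_n(i,j)\le\delta$ for every user $n$.

(b) *Adjacent levels.* Let $m\ne n$ and start with all users at level $i$. Raise user $m$ to level $i+1$ to form $x$, and instead raise user $n$ to form $y$. The unique maximizers differ, so the inputs conflict. Thus

$$
\tau_m(i,i+1)\,\tau_n(i,i+1)\,p_i^{N-2}\le\epsilon.
$$

The product of the two $\tau$ factors is therefore at most $\delta^2$. For each $i$, at most one user has $\tau_n(i,i+1)>\delta$.

Now sum Lemma 1 over the users. By (a) and (b), the terms with $\tau_n(i,j)>\delta$ contribute at most $\sum_ig(p_i,p_{i+1})=\Delta_A$. The others contribute at most $3N\binom L2\sqrt\delta=C\epsilon^{1/4}$. ∎

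*Proof of Theorem 1.* Consider any code with sum rate $R$ and distortion $D$. Let $\epsilon_s$ be its error probability at position $s$, so that $\frac1S\sum_s\epsilon_s\le D/\gamma$. Subadditivity of conditional entropy gives

$$
SR\ \ge\ \sum_nI(\boldsymbol X_n;M_n)\ \ge\ SNH(X)-\sum_s\sum_nH(X_{n,s}\mid M_n).
$$

For each $s$, the pairs $(X_{n,s},M_n)$ are independent across users, so Lemma 2 applies. By concavity of $t^{1/4}$,

$$
R\ \ge\ NH(X)-\Delta_A-C\,(D/\gamma)^{1/4}.\tag{5}
$$

Neither $C$ nor $\gamma$ depends on $S$. Letting $D\to0$ gives $R_A^*\ge NH(X)-\Delta_A$, which matches Section IV-A. ∎

*Remark.* The scheme has vanishing block error probability, while the converse assumes only vanishing average distortion. Theorem 1 therefore holds under either criterion.

### C. The $\max$ and $(\max,\arg\max)$ Functions

**Theorem 2 ([1, Theorems 4–6 and Corollary 2]).** *If $\alpha_1>0$, then $R_M^*=R_{M,A}^*=NH(X)$. If $\alpha_1=0$, then*

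$$
R_M^*=NH(X)-Ng(p_1,p_2),\qquad R_{M,A}^*=NH(X)-g(p_1,p_2).
$$

*Proof.* Forwarding the levels achieves $NH(X)$. Suppose that $\alpha_1=0$. When all levels equal $1$, every answer then has zero distortion.

For the $\max$ problem, every user reports $\max\{X_n,2\}$, and the CEO outputs the metric of the largest report. For the pair problem, only user 1 reports in this way, and the others report their levels. The CEO outputs the metric of the largest report and a user who made that report, breaking ties against user 1. Both schemes are exact unless all levels equal $1$, and they have the stated rates.

For the converse, note that (4) holds for each of the three distortions. Under $d_M$, two inputs with maxima $0<u<v$ conflict: an estimate $z>u$ costs $u\ge\gamma$ on the first, and an estimate $z\le u$ costs at least $v-u\ge\gamma$ on the second.

Let $i<j$ with $\alpha_{j-1}>0$. Move user $n$ from level $i$ to level $j$ while holding the others at level $j-1$. The maxima are $\alpha_{j-1}$ and $\alpha_j$, so (4) gives $\tau_n(i,j)\le\delta$. This covers every pair of levels, except $\{1,2\}$ when $\alpha_1=0$. In Lemma 1, that pair contributes at most $g(p_1,p_2)$ per user.

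Under $d_{M,A}$, every conflict for $d_M$ or $d_A$ remains a conflict. Hence (b) also applies, and at most one user has $\tau_n(1,2)>\delta$.

In each case, summing Lemma 1 bounds $\sum_nH(X_n\mid M_n)$ by the claimed saving plus $C\epsilon^{1/4}$. The derivation of (5) completes the proof. ∎

### D. Graph Coloring Formulation

In [1], Theorem 1 is accompanied by the statements that a particular recursive rule is optimal and that coloring single symbols suffices. Both follow from the proof above.

A *candidate function* $f:[L]^N\to[N]$ is one that always returns a maximizer. Its characteristic graph $G_n(f)$ joins levels $i$ and $j$ if changing $x_n$ from $i$ to $j$ changes $f$ for some setting of the other coordinates. The graph entropy $H_G(X)$ is the minimum of $I(W;X)$ over random independent sets $W$ of $G$ that contain $X$.

The rule of [1, Theorem 2] is $f_1^*=1$ and

$$
f_n^*(x_1,\ldots,x_n)=
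\begin{cases}
1,&x_1+\frac12(-1)^{n+x_1}>\max\{x_2,\ldots,x_n\},\\
1+f_{n-1}^*(x_2,\ldots,x_n),&\text{otherwise.}
\end{cases}\tag{6}
$$

In words, the first of $n$ users wins a tie for the maximum exactly when its level has the same parity as $n$.

**Corollary 1 ([1, Theorems 1–3]).** *With $f$ ranging over candidate functions and $c_n$ over proper colorings of $G_n(f)$,*

$$
R_A^*=\min_f\sum_nH_{G_n(f)}(X_n)=\min_f\sum_n\min_{c_n}H(c_n(X_n)).
$$

*Both minima are attained by $f_N^*$, with the reports (2) as colors.*

*Proof.* See the Appendix. ∎

## V. Conclusion

The saving in the lossless $\arg\max$ problem has one term for each pair of adjacent levels. Rounding to two interleaved grids collects each term once, and inequality (4) shows that no code with vanishing distortion can collect more. Each level lies in at most two adjacent pairs, which accounts for the limit of $2$ bits.

## References

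[1] J. Ren, B. D. Boyle, G. Ku, S. Weber, and J. M. Walsh, "Overhead performance tradeoffs—A resource allocation perspective," *IEEE Trans. Inf. Theory*, vol. 62, no. 6, pp. 3243–3269, 2016. Numbering and comparisons refer to arXiv:1408.3661.

[2] H. S. Witsenhausen, "The zero-error side information problem and chromatic numbers," *IEEE Trans. Inf. Theory*, vol. 22, no. 5, pp. 592–593, 1976.

[3] A. Orlitsky and J. R. Roche, "Coding for computing," *IEEE Trans. Inf. Theory*, vol. 47, no. 3, pp. 903–917, 2001.

[4] V. Doshi, D. Shah, M. Médard, and M. Effros, "Functional compression through graph coloring," *IEEE Trans. Inf. Theory*, vol. 56, no. 8, pp. 3901–3917, 2010.

[5] S. Kuzuoka and S. Watanabe, "On distributed computing for functions with certain structures," arXiv:1602.08204.

[6] S. Watanabe, "A classification of functions in multiterminal distributed computing," arXiv:1712.02985.

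[7] D. Yuan, T. Guo, Z. Huang, and S. Jin, "Distributed approximate computing with constant locality," arXiv:2312.04141.

[8] J. Körner, "Fredman–Komlós bounds and information theory," *SIAM J. Algebraic Discrete Methods*, vol. 7, no. 4, pp. 560–570, 1986.

[9] I. Sason and S. Verdú, "Arimoto–Rényi conditional entropy and Bayesian $M$-ary hypothesis testing," arXiv:1701.01974.

[10] J. Lin, "Divergence measures based on the Shannon entropy," *IEEE Trans. Inf. Theory*, vol. 37, no. 1, pp. 145–151, 1991.

[11] L. Le Cam, "Convergence of estimates under dimensionality restrictions," *Ann. Statist.*, vol. 1, no. 1, pp. 38–53, 1973.

[12] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

## Appendix

### Proof of Corollary 1

Fix a candidate function $f$. Choose $W_n$ attaining $H_{G_n(f)}(X_n)$, with the pairs $(X_n,W_n)$ independent across users. Changing one coordinate at a time shows that $f$ is constant on $W_1\times\cdots\times W_N$, so these sets determine a maximizer. Lemma 2 with $\epsilon=0$ gives the first inequality in

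$$
R_A^*\le\sum_nH_{G_n(f)}(X_n)\le\sum_n\min_{c_n}H(c_n(X_n)).
$$

The second holds because the color class of $X_n$ is an admissible choice of $W_n$.

By (3), it remains to show that the reports properly color the graphs $G_n(f_N^*)$. For this it suffices that $f_N^*$ depends only on $(Y_1,\ldots,Y_N)$.

The first test in (6) is $Y_1>\max\{X_2,\ldots,X_N\}$. Since $|Y_1-Y_2|\ge1$ and $|X_2-Y_2|=\frac12$, replacing $X_2$ by $Y_2$ does not change its outcome. If $N\ge3$, the second test is $Y_2>\max\{X_3,\ldots,X_N\}$, and any later test involves only $X_3,\ldots,X_N$. As $X_n=Y_n$ for $n\ge3$, the reports determine every test. ∎
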